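\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\newtheorem*{introMain}{Theorem \ref{main}}
\newtheorem*{introFilter}{Theorem \ref{filter}}
\newtheorem*{introSign}{Theorem \ref{sign}}
\newtheorem*{introUniv}{Proposition \ref{univ}}
\newtheorem*{introMin}{Theorem \ref{min}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\sL}{\mathscr L}
\newcommand{\sG}{\mathscr G}
\newcommand{\sN}{\mathscr N}
\newcommand{\hN}{\widehat{\mathscr N}}
\newcommand{\sU}{\mathscr U}
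\newcommand{\cO}{\mathcal O}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\shR}{\operatorname{shRVol}}

\title{Volume polynomials of matroids with building sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eur gave a product formula for the intersection numbers of divisors on a matroid with its maximal building set. We prove such a formula for every building set on every matroid or polymatroid, and hence for the wonderful compactifications of all subspace arrangements. The coefficients of characteristic polynomials in Eur's formula are replaced by Euler characteristics of explicit posets of flats. We extend the formula to $K$-theory, determine the building sets for which Eur's sign pattern persists, and prove his conjecture on the minimum of the shifted rank volume.
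\end{abstract}

\maketitle

\section{Introduction}

A hyperplane arrangement has one wonderful compactification for each building set of flats \cite{DCP95}. Here we compute the top intersection numbers of the boundary divisors on all of them. Let $M$ be a loopless matroid of rank $r=d+1$ on a ground set $E$, with lattice of flats $\sL_M$, and put $\overline{\sL_M}:=\sL_M\setminus\{\emptyset,E\}$. Let $\sG$ be a building set containing $E$. Building sets, nested sets, and the set $\Fac(F)$ of factors of a flat $F$ are recalled in \S2.

\begin{defn}[\cite{FY04}]
The \textbf{Chow ring} of $(M,\sG)$ is
$$A^\bullet(M,\sG):=\frac{\ZZ[x_G : G\in\sG]}{\langle \prod_{G\in S}x_G \mid S\text{ not nested}\rangle+\langle\sum_{G\ni i}x_G\mid i\in E\rangle}.$$
We put $\alpha:=-x_E$. The \textbf{degree map} is the isomorphism $\deg:A^d(M,\sG)\to\ZZ$ with $\deg\alpha^d=1$, and the \textbf{volume polynomial} is $VP_{M,\sG}:=\deg\big(\sum_{G\neq E}t_Gx_G\big)^d$.
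\end{defn}

Suppose first that $\sG$ consists of all nonempty flats. Take a chain $\emptyset\subsetneq F_1\subsetneq\cdots\subsetneq F_{k+1}=E$ and positive integers $d_1,\dots,d_k$ with sum $d$, and put $e_i=d_1+\cdots+d_i-\rk F_i$. Eur \cite[Theorem 3.2]{Eur20} proved that
\begin{equation}\label{eur}
\deg(x_{F_1}^{d_1}\cdots x_{F_k}^{d_k})=(-1)^{d-k}\prod_{i=1}^k\binom{d_i-1}{e_i}\mu^{e_i}(M|F_{i+1}/F_i),
\end{equation}
where $\mu^j$ is the $j$-th unsigned coefficient of the reduced characteristic polynomial. Dastidar and Ross \cite{DR22} reproved \eqref{eur} using psi classes, and asked for a theory of psi classes for general building sets. Larson, Li, Payne, and Proudfoot \cite[\S8]{LLPP24} extended \eqref{eur} to $K$-theory, again for the maximal building set. Monomials in a different set of generators were evaluated by Backman, Eur, and Simpson \cite{BES24}, and for polymatroids by Eur and Larson \cite{EL24}. After a change of variables these results determine $VP_{M,\sG}$ for any $\sG$, but they express its coefficients only as long alternating sums. We are not aware of an earlier product formula for general $\sG$.

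To state ours, for a finite poset $Q$ we write
$$\epsilon(Q):=\sum_{\sigma\text{ a chain in }Q}(-1)^{|\sigma|},$$
where the empty chain is included. This is minus the reduced Euler characteristic of $Q$.

\begin{defn}\label{mudef}
Let $\sN\subseteq\sG\setminus\{E\}$ be nested, so that $\hN:=\sN\cup\{E\}$ is a tree under inclusion with root $E$. For $G\in\hN$, let $\ch(G)$ be its set of children and let $G_-$ be their join ($G_-=\emptyset$ if there are none). Given integers $e=(e_C)_{C\in\sN}$, define
$$Q_G(e):=\Big\{F\in\sL_M\ \Big|\ G_-\subsetneq F\subsetneq G,\quad \rk F-\rk G_-\le\sum_{C\in\ch(G)\setminus\Fac(F)}e_C\Big\},$$
$$\mu_G(e):=(-1)^{\sum_{C\in\ch(G)}e_C}\,\epsilon\big(Q_G(e)\big).$$
\end{defn}

\begin{introMain}
Let $M$ be a loopless matroid or polymatroid of rank $d+1$ with a building set $\sG$, and let $\sN\subseteq \sG\setminus\{E\}$ be a nested set of size $k$. Let $d_G\geq1$ for $G\in\sN$ and $d_E\ge0$ be integers with sum $d$, and put $e_G:=\sum_{H\in\sN,\,H\subseteq G}d_H-\rk G$ for $G\in\sN$. Then
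$$\deg\prod_{G\in\hN}x_G^{d_G}=(-1)^{d-k}\prod_{G\in\sN}\binom{d_G-1}{e_G}\prod_{G\in\hN}\mu_G(e).$$
\end{introMain}

Monomials with non-nested support vanish, so this evaluates every monomial of degree $d$. The factors $\mu_G(e)$ come from the following theorem about the maximal building set, whose generators we denote by $z_F$. A \textbf{filter} is an upward closed set $\sU$ of nonempty flats containing $E$, and we put $h_\sU:=-\sum_{F\in\sU}z_F$.

\begin{introFilter}
For any filters $\sU_1,\dots,\sU_d$,
$$\deg(h_{\sU_1}\cdots h_{\sU_d})=\epsilon\big(\{F\in\overline{\sL_M}\mid F\text{ lies in at least $\rk F$ of the }\sU_j\}\big).$$
\end{introFilter}

The left side was known in two cases: for principal filters \cite{BES24}, and when each filter is $\{E\}$ or the set of all nonempty flats \cite{HK12,AHK18}. Our argument also gives the $K$-theoretic form of Theorem \ref{main} (Theorem \ref{Kmain}) and a formula for the Euler characteristic of any line bundle (Theorem \ref{line}).

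In \eqref{eur} the sign is $(-1)^{d-k}$. We determine exactly when this remains true.

\begin{introSign}
For a matroid, the coefficients of $VP_{M,\sG}$ on monomials with $k$ distinct variables have sign $(-1)^{d-k}$ or vanish, for all $k$, if and only if every cover relation in the poset $\sG$ raises the rank by one.
\end{introSign}

The numbers $\mu_G(e)$ are themselves alternating sums. The next statement shows that Euler characteristics cannot be avoided in general, even for toric varieties.

\begin{introUniv}
For every simplicial complex $\Delta$, the number $\sum_{\sigma\in\Delta}(-1)^{|\sigma|}$ is the top self-intersection number of a generator $x_G$ for an explicit building set on a Boolean matroid.
\end{introUniv}

Finally, we consider Eur's \textbf{shifted rank volume} $\shR(M):=\deg\big(\sum_{F\in\overline{\sL_M}}(\rk F)z_F\big)^d$, and prove \cite[Conjecture 5.9]{Eur20}.

\begin{introMin}
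A simple matroid $M$ of rank $r\geq2$ on $n$ elements satisfies
$$\shR(M)\geq r^{r-2}\big((n-r+1)(r-1)+1\big),$$
with equality if and only if $M\simeq U_{r-2,r-2}\oplus U_{2,n-r+2}$.
\end{introMin}

\subsection*{Structure of the paper}
Section 2 collects the facts we use about building sets and Chow rings. Section 3 proves Theorems \ref{main} and \ref{filter}. Section 4 treats signs and $K$-theory, Section 5 the shifted rank volume, and Section 6 contains examples.

\subsection*{Notations}
Matroids and polymatroids are loopless. We set $\binom ab=0$ unless $0\le b\le a$, and extend $\deg$ by zero to the other graded pieces. The flats of the minor $M|B/A$ are identified with the interval $[A,B]$ of $\sL_M$.

\section{Preliminaries}

\subsection*{Building sets}
We follow \cite{FK04,FY04}. A set $\sG$ of nonempty flats is a \textbf{building set} if, for every flat $F$, the set $\Fac(F)$ of maximal members of $\sG$ contained in $F$ satisfies
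$$M|F=\bigoplus_{G\in\Fac(F)}M|G.$$
The members of $\Fac(F)$ are the \textbf{factors} of $F$. As is customary, we assume $E\in\sG$; otherwise the Chow ring is the tensor product of those of the factors of $E$. A subset of $\sG$ is \textbf{nested} if the join of two or more pairwise incomparable members of it never lies in $\sG$. We need two standard facts.
\begin{enumerate}
\item[(N1)] The factors of the join of a nested set $\sN$ are the maximal members of $\sN$.
\item[(N2)] The factors of the flats in a chain together form a nested set.
\end{enumerate}
For (N1), each factor is the join of the maximal members of $\sN$ that it contains, and by nestedness there is only one such member. For (N2), take two or more pairwise incomparable factors, one of which, say $G$, is a factor of the largest flat $F$ involved. Their join lies in $F$ and strictly contains $G$, so it is not in $\sG$.

By (N1), two members of a nested set are comparable or disjoint. Moreover, in Definition \ref{mudef} we have $\Fac(G_-)=\ch(G)$, and so $\rk G_-=\sum_{C\in\ch(G)}\rk C$.

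Write $A^\bullet(M)$ for the Chow ring of the maximal building set, with generators $z_F$. The assignment
\begin{equation}\label{pull}
x_G\longmapsto\sum_{F\,:\,G\in\Fac(F)}z_F
\end{equation}
respects the monomial relations by (N2), and the linear relations because the factors of a flat partition it. It thus defines a ring map $A^\bullet(M,\sG)\to A^\bullet(M)$. This map fixes $\alpha$, so it preserves degrees. We compute all degrees in $A^\bullet(M)$ and use the same symbol for a class and its image.

\subsection*{Filters and minors}
For a nonempty flat $F$, let $h_F:=-\sum_{H\supseteq F}z_H$ be the class of the principal filter of $F$. In particular $h_E=\alpha$. We use the vanishing half of the dragon Hall--Rado theorem.

\begin{prop}[{\cite[Theorem 5.2.4]{BES24}}]\label{dhr}
If some nonempty flat $A$ contains at least $\rk A$ of the nonempty flats $F_1,\dots,F_d$, then $\deg(h_{F_1}\cdots h_{F_d})=0$.
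\end{prop}

For $F\in\overline{\sL_M}$ there is a ring map $\varphi_F:A^\bullet(M)\to A^\bullet(M|F)\otimes A^\bullet(M/F)$ with
$$\varphi_F(z_H)=\begin{cases}z_H\otimes1&\text{if }H\subsetneq F,\\ z_F\otimes 1-\sum_{K\supsetneq F}1\otimes z_K&\text{if }H=F,\\ 1\otimes z_H&\text{if }H\supsetneq F,\\0&\text{otherwise,}\end{cases}$$
and it satisfies $\deg_M(z_F\gamma)=(\deg_{M|F}\otimes\deg_{M/F})(\varphi_F(\gamma))$ for all $\gamma$; see \cite[\S2]{BHMPW22}. (The second case is usually written $-\alpha\otimes1-1\otimes\beta$.)

\begin{lem}\label{split}
For a chain of flats $\emptyset=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_{k+1}=E$ and any filters $\sU_j$,
$$\deg_M\Big(z_{F_1}\cdots z_{F_k}\prod_jh_{\sU_j}\Big)=\prod_{i=1}^{k+1}\deg_{M|F_i/F_{i-1}}\Big(\prod_{j\,:\,F_{i-1}\notin\sU_j,\ F_i\in\sU_j}h_{\sU_j\cap[F_{i-1},F_i]}\Big).$$
\end{lem}

\begin{proof}
If $F\notin\sU$, then $\varphi_F(h_\sU)=1\otimes h_{\sU\cap[F,E]}$. If $F\in\sU$, then all flats above $F$ lie in $\sU$, so the terms $1\otimes z_K$ cancel and $\varphi_F(h_\sU)=h_{\sU\cap[\emptyset,F]}\otimes1$. Apply this with $F=F_k$ and induct on $k$.
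\end{proof}

\subsection*{Polymatroids}
Building sets and nested sets of a polymatroid $P$ are defined in the same way. The following facts are from \cite[\S\S2--4]{CHLSW}. There is a matroid $\widetilde P$, the minimal multisymmetric lift, whose lattice of flats contains $\sL_P$ as a sublattice, with the same bottom, top, and ranks. If $\sG$ is a building set of $P$, then $\widetilde\sG:=\sG\cup\{\text{atoms of }\widetilde P\}$ is one of $\widetilde P$, and a subset of $\sG$ is nested for $\sG$ exactly when it is nested for $\widetilde\sG$. We define $A^\bullet(P,\sG):=A^\bullet(\widetilde P,\widetilde\sG)$. This ring is isomorphic to the one of Pagaria and Pezzoli \cite{PP23}, and when $P$ comes from a subspace arrangement it is the Chow ring of the wonderful compactification.

\section{The volume polynomial of a matroid with a building set}

The goal of this section is the following theorem.

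\begin{thm}\label{main}
Let $M$ be a matroid or polymatroid of rank $d+1$ with a building set $\sG$, and let $\sN\subseteq \sG\setminus\{E\}$ be a nested set of size $k$. Let $d_G\geq1$ for $G\in\sN$ and $d_E\ge0$ be integers with sum $d$, and put $e_G:=\sum_{H\in\sN,\,H\subseteq G}d_H-\rk G$ for $G\in\sN$. Then
$$\deg\prod_{G\in\hN}x_G^{d_G}=(-1)^{d-k}\prod_{G\in\sN}\binom{d_G-1}{e_G}\prod_{G\in\hN}\mu_G(e).$$
\end{thm}

\begin{cor}
With $d_E=0$, the coefficient of $\prod_{G\in\sN}t_G^{d_G}$ in $VP_{M,\sG}$ is $d!/\prod_{G\in\sN}d_G!$ times the number in Theorem \ref{main}.
\end{cor}

\begin{rem}
For the maximal building set of a matroid, $\sN$ is a chain $F_1\subsetneq\cdots\subsetneq F_k$, and $Q_{F_{i+1}}(e)$ consists of the flats of $M'=M|F_{i+1}/F_i$ of ranks $1,\dots,e_i$. By Hall's theorem on M\"obius functions, its $\epsilon$ is $\sum_{\rk F\le e_i}\mu_{M'}(\emptyset,F)=(-1)^{e_i}\mu^{e_i}(M')$. Thus Theorem \ref{main} specializes to \eqref{eur}.
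\end{rem}

The proof has three steps.
\begin{enumerate}
\item Theorem \ref{filter} evaluates any product of filter classes.
\item Lemma \ref{chain} replaces a square-free nested monomial by the monomial of a chain.
\item Each $x_G$ is a difference of two filter classes. Theorem \ref{psi} computes the intersection numbers of these classes on every stratum, and Theorem \ref{main} follows by expanding.
\end{enumerate}
The last step follows the plan that Dastidar and Ross \cite{DR22} used for the maximal building set. Until the end of the proof, $M$ is a matroid.

\begin{thm}\label{filter}
Let $\sU_1,\dots,\sU_d$ be filters, and put $c(F):=|\{j\mid F\in\sU_j\}|$. Then
$$\deg(h_{\sU_1}\cdots h_{\sU_d})=\epsilon(Q),\qquad\text{where }Q:=\{F\in\overline{\sL_M}\mid c(F)\geq\rk F\}.$$
\end{thm}

We remove one flat at a time from a filter and show that both sides change in the same way. A related recursion for Euler characteristics of line bundles, obtained by sliding one facet, appears in \cite{BKR26}.

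\begin{proof}
We induct on $d$, and then on $\sum_j|\sU_j|$. If every $\sU_j$ is $\{E\}$, which includes the case $d=0$, then both sides are $1$. Otherwise we may assume that $\sU_d$ has a minimal element $F\neq E$. Then $\sU_d':=\sU_d\setminus\{F\}$ is a filter, and $h_{\sU_d}=h_{\sU_d'}-z_F$. Let $Q'$ be the poset attached to $\sU_1,\dots,\sU_{d-1},\sU'_d$. By induction it suffices to show that
\begin{equation}\label{wall}
\epsilon(Q')-\epsilon(Q)=\deg(z_Fh_{\sU_1}\cdots h_{\sU_{d-1}}).
\end{equation}
Put $c_0(H):=|\{j<d\mid H\in\sU_j\}|$. The posets $Q$ and $Q'$ can differ only in the element $F$, and they differ exactly when $c_0(F)=\rk F-1$.

If $c_0(F)\neq\rk F-1$, the left side of \eqref{wall} is zero. So is the right side, because in Lemma \ref{split} the factor for $M|F$ is a product of $c_0(F)$ divisors.

Suppose that $c_0(F)=\rk F-1$, so that $Q'=Q\setminus\{F\}$. Counting the chains through $F$ gives
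$$\epsilon(Q')-\epsilon(Q)=\epsilon(Q_{<F})\,\epsilon(Q_{>F}).$$
By Lemma \ref{split} and induction on $d$, the right side of \eqref{wall} is $\epsilon(Q^-)\epsilon(Q^+)$, where
\begin{align*}
Q^-&=\{\emptyset\subsetneq H\subsetneq F\mid c_0(H)\ge\rk H\},\\
Q^+&=\{F\subsetneq H\subsetneq E\mid c_0(H)-c_0(F)\geq\rk H-\rk F\}.
\end{align*}
As $F$ is minimal in $\sU_d$, we have $c=c_0$ strictly below $F$ and $c=c_0+1$ above $F$. Hence $Q^-=Q_{<F}$ and $Q^+=Q_{>F}$.
\end{proof}

We next define the classes needed for the other two steps.

\begin{defn}
The \textbf{psi classes} of $G\in\sG$ are
$$\psi_G^-:=-\sum_{H\in\sG,\ H\supseteq G}x_H\qquad\text{and}\qquad\psi_G^+:=\sum_{H\in\sG,\ H\supsetneq G}x_H.$$
\end{defn}

Thus $x_G=-\psi_G^--\psi_G^+$ and $\psi^-_E=\alpha$. For the maximal building set these classes agree with those of \cite{DR22} after multiplication by $x_G$. A flat containing $G$ has exactly one factor containing $G$, so under \eqref{pull} we have
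\begin{equation}\label{psifilter}
\psi_G^-=h_G,\qquad\psi_G^+=-h_{\sU_G}\quad(G\neq E),
\end{equation}
where $\sU_G$ is the filter of flats containing some $H\in\sG$ with $H\supsetneq G$. A flat $F\supseteq G$ lies in $\sU_G$ if and only if $G\notin\Fac(F)$. The $\psi_G^-$ generate $A^\bullet(M,\sG)$, since they are related to the $x_G$ by a triangular change of variables.

Fix a nested set $\sN\subseteq\sG\setminus\{E\}$, and write $x_\sN:=\prod_{G\in\sN}x_G$. List $\hN$ as $G_1,\dots,G_{k+1}=E$ so that $G_i\subsetneq G_j$ implies $i<j$, and put $F_0:=\emptyset$ and $F_i:=G_1\vee\cdots\vee G_i$. By (N1), the factors of $F_i$ are the maximal sets among $G_1,\dots,G_i$. In particular $G_i\in\Fac(F_i)$ and $G_i\not\subseteq F_{i-1}$. With $K_i:=F_i\setminus G_i$ we have $M|F_i=M|G_i\oplus M|K_i$ and $F_{i-1}=(G_i)_-\sqcup K_i$. Therefore
\begin{equation}\label{interval}
M|F_i/F_{i-1}=M|G_i/(G_i)_-,
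\end{equation}
where $F\in[(G_i)_-,G_i]$ corresponds to $F\sqcup K_i\in[F_{i-1},F_i]$.

\begin{lem}\label{chain}
For every $\gamma\in A^\bullet(M,\sG)$ we have $\deg(x_\sN\gamma)=\deg(z_{F_1}\cdots z_{F_k}\gamma)$.
\end{lem}

\begin{proof}
We replace $x_{G_1},\dots,x_{G_k}$ one at a time. It suffices to show that
$$\deg(z_{F_1}\cdots z_{F_{i-1}}x_{G_i}\gamma)=\deg(z_{F_1}\cdots z_{F_{i-1}}z_{F_i}\gamma)$$
whenever $1\le i\le k$ and $\gamma$ is a monomial in the classes $h_H$ with $H\in\sG$. Expand $x_{G_i}$ by \eqref{pull}. A term $z_F$ survives only if $F$ is comparable to $F_{i-1}$. Since $G_i\subseteq F$ and $G_i\not\subseteq F_{i-1}$, this forces $F\supseteq F_i$. The term $F=F_i$ does occur, so it remains to show that each $F\supsetneq F_i$ with $G_i\in\Fac(F)$ contributes zero.

Apply Lemma \ref{split} to the chain $F_1\subsetneq\cdots\subsetneq F_{i-1}\subsetneq F$, and consider the factor for $N:=M|F/F_{i-1}$. It is the degree of a product of classes $h_{H\vee F_{i-1}}$, where $H\in\sG$, $H\subseteq F$, and $H\not\subseteq F_{i-1}$. Since $G_i$ is a factor of $F$, we have $N=N_1\oplus N_2$, where $N_1$ and $N_2$ have ground sets $G_i\setminus F_{i-1}$ and $F\setminus(G_i\cup F_{i-1})$. Both sets are nonempty, the second because $F\ne F_i$. Each $H$ lies in a single factor of $F$, so the flat of $N$ given by $H\vee F_{i-1}$ lies in $N_1$ or in $N_2$.

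For the degree to be nonzero there must be $\rk N_1+\rk N_2-1$ of these flats. But then at least $\rk N_1$ of them lie in $N_1$, or at least $\rk N_2$ lie in $N_2$. The degree is therefore zero by Proposition \ref{dhr}.
\end{proof}

For $e=(e_C)_{C\in\sN}$ and $G\in\hN$, put
$$b_G(e):=\rk G-\rk G_--1-\sum_{C\in\ch(G)}e_C.$$

\begin{thm}\label{psi}
For nonnegative integers $(e_G)_{G\in\sN}$ and $(b_G)_{G\in\hN}$,
$$\deg\Big(x_\sN\prod_{G\in\sN}(\psi_G^+)^{e_G}\prod_{G\in\hN}(\psi_G^-)^{b_G}\Big)=\begin{cases}\prod_{G\in\hN}\mu_G(e)&\text{if $b_G=b_G(e)$ for all $G\in\hN$,}\\0&\text{otherwise.}\end{cases}$$
\end{thm}

\begin{proof}
Replace $x_\sN$ by $z_{F_1}\cdots z_{F_k}$ using Lemma \ref{chain}, and apply Lemma \ref{split} to the classes \eqref{psifilter}. We must find the first member of the chain that lies in each filter.

The first $F_j$ containing $G_i$ is $F_i$, and it is the only flat of $[F_{i-1},F_i]$ containing $G_i$. So $\psi_{G_i}^-$ contributes the class $\alpha$ to the $i$-th factor.

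Next let $C\in\ch(G_i)$. We have $F_j\in\sU_C$ if and only if one of $G_1,\dots,G_j$ strictly contains $C$, that is, if and only if $j\geq i$. So $\psi_C^+$ also contributes to the $i$-th factor. A member of $\sG$ between $C$ and $F_i$ lies in the factor $G_i$ of $F_i$. Hence \eqref{interval} identifies $\sU_C\cap[F_{i-1},F_i]$ with $\sU_C\cap[(G_i)_-,G_i]$.

The degree in question is thus the product over $G\in\hN$ of
\begin{equation}\label{vertex}
\deg_{M|G/G_-}\Big(\alpha^{b_G}\prod_{C\in\ch(G)}\big(-h_{\sU_C\cap[G_-,G]}\big)^{e_C}\Big).
\end{equation}
This number is zero unless $b_G=b_G(e)$. In that case Theorem \ref{filter} applies. A flat $F$ strictly between $G_-$ and $G$ lies in exactly $\sum_{C\in\ch(G)\setminus\Fac(F)}e_C$ of the filters, counted with multiplicity, so \eqref{vertex} equals $\mu_G(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $M$ be a matroid. Since $d_E+\sum_{G\in\sN}(d_G-1)=d-k$, we have
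$$\prod_{G\in\hN}x_G^{d_G}=(-1)^{d-k}\,x_\sN\,(\psi_E^-)^{d_E}\prod_{G\in\sN}(\psi_G^-+\psi_G^+)^{d_G-1}.$$
Expand, and consider the term in which $\psi_G^+$ has exponent $e'_G$. Its coefficient is $(-1)^{d-k}\prod_G\binom{d_G-1}{e'_G}$. By Theorem \ref{psi} it contributes only if $d_G-1-e_G'=b_G(e')$ for all $G\in\sN$, which says that
$$e'_G+\rk G=d_G+\sum_{C\in\ch(G)}(e_C'+\rk C).$$
Working up from the leaves, the unique solution is $e'=e$. The remaining condition $d_E=b_E(e)$ then holds, because the exponents $d_G$ sum to $d$. This proves the formula. If some $e_G$ lies outside $[0,d_G-1]$, then no term contributes and both sides vanish.

Now let $M=P$ be a polymatroid, and apply the matroid case to $(\widetilde P,\widetilde\sG)$. We may assume that all $e_C\geq0$. We must show that $\epsilon(Q_G(e))$ equals $\epsilon(\widetilde Q_G(e))$, where the second poset is formed in $\widetilde P$. For $F\in\widetilde Q_G(e)$, let $F^\circ$ be the largest element of $\sL_P$ below $F$. Then $F^\circ\supseteq G_-$. A member of $\widetilde\sG$ strictly containing a child $C$ is not an atom, so it lies in $\sG\subseteq\sL_P$. Hence $C$ is a factor of $F$ if and only if it is a factor of $F^\circ$, and the sum in Definition \ref{mudef} takes the same value at $F$ and at $F^\circ$.

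This value is positive, so $F^\circ\neq G_-$. Also $\rk F^\circ\le\rk F$, so $F^\circ\in Q_G(e)$. Thus $F\mapsto F^\circ$ is an order-preserving retraction of $\widetilde Q_G(e)$ onto $Q_G(e)$ with $F^\circ\subseteq F$. Such a map is a homotopy equivalence \cite[\S10]{Bjo95}, so the two posets have the same Euler characteristic.
\end{proof}

\section{First applications of the formula}

In this section $M$ is a matroid.

\subsection*{Signs}

\begin{thm}\label{sign}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every monomial $\prod_{G\in\sN}x_G^{d_G}$ of degree $d$, with $E\notin\sN$ and all $d_G\geq 1$, has degree zero or of sign $(-1)^{d-|\sN|}$.
\item[(b)] If $H$ covers $C$ in the poset $\sG$, then $\rk H=\rk C+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Call a filter \textbf{atomic} if its minimal elements have rank one. We claim that
$$(-1)^b\deg(h_{\sU_1}\cdots h_{\sU_b}\alpha^{d-b})\geq0\qquad\text{for atomic filters }\sU_1,\dots,\sU_b.$$
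This is clear for $b=0$. Otherwise choose $i\in E$ in an atom of $\sU_1$. All flats containing $i$ lie in $\sU_1$, so the linear relations give $-h_{\sU_1}=\sum_{F\in\sU_1,\,i\notin F}z_F$. Apply Lemma \ref{split} to each term. An atomic filter restricts to an atomic filter of $M|F$ or of $M/F$, so the claim follows by induction on $d$.

Assume (b), and let $C\in\ch(G)$ for a nested set $\sN$. The filter $\sU_C\cap[G_-,G]$ is generated by the flats $H\vee G_-$, where $H\subseteq G$ covers $C$ in $\sG$. Here $H\not\subseteq G_-$ because $C\in\Fac(G_-)$, and $\rk H=\rk C+1$. So these flats are atoms of $M|G/G_-$. By the claim, the numbers \eqref{vertex} are nonnegative, and (a) follows from Theorem \ref{main}.

Conversely, suppose that $H$ covers $C$ in $\sG$ and that $\rk H\geq\rk C+2$. Take a maximal chain of flats through $C$ and $H$, and delete its member of rank $\rk H-1$. The factors of the remaining flats form a nested set $\hN$ by (N2). Each step of the chain contributes exactly one new factor. This is clear for the step to $H$. For a step $F\subsetneq F'$ of rank one, $F'\setminus F$ lies in a single factor of $F'$, and the other factors of $F'$ are factors of $F$.

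Hence $|\sN|=d-1$. By \eqref{interval}, $\rk G-\rk G_-$ equals $2$ for $G=H$ and $1$ for all other $G\in\hN$. Moreover $C\in\ch(H)$, and $C$ is a factor of every flat strictly between $H_-$ and $H$. Theorem \ref{psi} now gives $\deg(x_\sN\psi_C^-)=0$ and $\deg(x_\sN\psi_C^+)=-\epsilon(\emptyset)=-1$. So $\deg(x_\sN x_C)=1$ although $d-|\sN|=1$, and (a) fails.
\end{proof}

Condition (b) holds for the maximal building set, and for the building set of connected induced subgraphs of a connected graph. It also holds for the minimal building set of an irreducible real reflection arrangement, since one can enlarge $C$ by a root of $H\setminus C$ that is not orthogonal to it. Under (b), the induction in the proof computes each $\mu_G(e)$ without subtraction. For general building sets we have the following.

\begin{prop}\label{univ}
Let $\Delta$ be a simplicial complex on $[n]=\{1,\dots,n\}$ with $\emptyset\in\Delta$ and $[n]\notin\Delta$. On the Boolean matroid with ground set $E=\{0\}\cup[n]$, the collection
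$$\sG_\Delta:=\{\{0\}\}\cup\{S\mid\emptyset\neq S\subseteq[n]\}\cup\{E\setminus\sigma\mid\sigma\in\Delta\}$$
is a building set, and $\deg x_{\{0\}}^n=\sum_{\sigma\in\Delta}(-1)^{|\sigma|}$.
\end{prop}

The condition $[n]\notin\Delta$ can always be arranged by increasing $n$.

\begin{proof}
The collection contains the singletons and the union of any two intersecting members, so it is a building set \cite[\S7]{Pos09}. In Theorem \ref{main} we have $e_{\{0\}}=n-1$, so the degree is $\epsilon(Q_E(e))$, and $Q_E(e)=\{E\setminus\sigma\mid\emptyset\neq\sigma\in\Delta\}$. The order complex of this poset is the barycentric subdivision of $\Delta$.
\end{proof}

\subsection*{Euler characteristics in $K$-theory}
Let $K(M)$ be the $K$-ring of the toric variety of the Bergman fan of $M$, and let $\cO(D)\in K(M)$ be the class of the line bundle of a divisor $D$. By \cite[\S1]{LLPP24}, there is a ring isomorphism $\zeta:K(M)\to A^\bullet(M)$ with $\zeta(\cO(-h_F))=1-h_F$ for all nonempty flats $F$, and the \textbf{Euler characteristic} of $\xi\in K(M)$ is
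$$\chi(\xi)=\deg\frac{\zeta(\xi)}{1-\alpha}.$$
For a general building set, $\chi$ is defined by pulling back to $K(M)$, as in \cite{Che26}. For a realizable matroid it is the sheaf Euler characteristic on the wonderful compactification.

\begin{lem}\label{zeta}
For every filter $\sU$ we have $\zeta(\cO(-h_\sU))=1-h_\sU$.
\end{lem}

\begin{proof}
By M\"obius inversion, there are integers $c_F$ for $F\neq\emptyset$ with $\sum_{F\subseteq H}c_F=\mathbf 1_\sU(H)$ for all flats $H$. Then $h_\sU=\sum_Fc_Fh_F$, and we must show that $\prod_F(1-h_F)^{c_F}=1-h_\sU$. We prove this for power series in the $z_F$, modulo the monomials not supported on chains.

It suffices to check it after setting to zero all variables outside a chain $H_1\subsetneq\cdots\subsetneq H_m=E$. Put $H_0=\emptyset$. Now $h_F$ becomes $h_{H_i}$, where $i$ is least with $F\subseteq H_i$. The sum of the $c_F$ belonging to a given $i$ is $\mathbf 1_\sU(H_i)-\mathbf 1_\sU(H_{i-1})$. So both sides become $1-h_{H_i}$, where $H_i$ is the first member of the chain in $\sU$.
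\end{proof}

Let $\xi_G:=1-\cO(-x_G)$ be the class of the structure sheaf of the boundary divisor of $G$. For the maximal building set, the Euler characteristics of monomials in the $\xi_G$ are the subject of \cite[\S8]{LLPP24}.

\begin{thm}\label{Kmain}
Let $\sN\subseteq\sG\setminus\{E\}$ be nested, and let $d_G\geq1$ for $G\in\sN$, with arbitrary sum. Then
$$\chi\Big(\prod_{G\in\sN}\xi_G^{d_G}\Big)=(-1)^{\sum_G(d_G-1)}\sum_e\ \prod_{G\in\sN}\binom{d_G-1}{e_G}\binom{b_G(e)+e_G}{d_G-1}\prod_{G\in\hN}\mu_G(e),$$
where the sum is over all $e\in\ZZ_{\geq0}^\sN$ such that $b_G(e)\geq0$ for every $G\in\hN$.
\end{thm}

\begin{proof}
By \eqref{psifilter} and Lemma \ref{zeta},
$$\zeta(\xi_G)=1-\frac{1+\psi_G^+}{1-\psi_G^-}=\frac{x_G}{1-\psi_G^-}.$$
Hence the left side of the theorem equals
$$(-1)^{\sum_G(d_G-1)}\deg\Big(\frac{x_\sN}{1-\psi_E^-}\prod_{G\in\sN}\frac{(\psi_G^++\psi_G^-)^{d_G-1}}{(1-\psi_G^-)^{d_G}}\Big).$$
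The coefficient of $u^ev^b$ in $(u+v)^{m-1}(1-v)^{-m}$ is $\binom{m-1}{e}\binom{b+e}{m-1}$. Now apply Theorem \ref{psi}.
\end{proof}

Line bundles admit a more direct formula. Since $\sum_F|F|z_F=0$, every divisor on $(M,\sG)$ can be written in $A^1(M)$ as $D=-\sum_{F\neq\emptyset}a(F)z_F$, with $a$ an order-preserving function to $\ZZ_{\geq0}$.

\begin{thm}\label{line}
With $D$ and $a$ as above, let $\Pi:=\{s\in\RR^d\mid0\le s_1\le\cdots\le s_d\le a(E)\}$, and put $w(s):=\epsilon(\{F\in\overline{\sL_M}\mid s_{\rk F}<a(F)\})$. Then
$$\chi(\cO(D))=\sum_{s\in\Pi\cap\ZZ^d}w(s)\qquad\text{and}\qquad\deg D^d=d!\int_\Pi w(s)\,ds.$$
\end{thm}

\begin{proof}
Put $t=a(E)$, and consider the filters $\sU(u):=\{F\mid a(F)>u\}\cup\{E\}$ for $0\le u\le t$. For $s\in\Pi$, a proper flat $F$ lies in at least $\rk F$ of the $\sU(s_j)$ if and only if $s_{\rk F}<a(F)$. So Theorem \ref{filter} gives $\deg\prod_jh_{\sU(s_j)}=w(s)$. The second formula follows from $D=\int_0^th_{\sU(u)}\,du$. For the first, note that $D=\sum_{u=0}^{t-1}h_{\sU(u)}$ and $\alpha=h_{\sU(t)}$. Lemma \ref{zeta} gives $\chi(\cO(D))=\deg\prod_{u=0}^t(1-h_{\sU(u)})^{-1}$, and we expand the product.
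\end{proof}

\section{The shifted rank volume of a matroid}

Call $\sum_{F\neq\emptyset}f(F)z_F$ \textbf{nef} if $f$ is a submodular function on $2^E$ with $f(\emptyset)=0$. Subtracting a linear relation makes $f(E)=0$, so this is the notion of \cite{AHK18}. A product of $d$ nef divisors has nonnegative degree; see \cite{AHK18} or \cite[Lemma 6.14]{Che25}. Both $\alpha$ and
$$L:=\sum_{F\neq\emptyset}(\rk F)z_F$$
are nef, and the shifted rank divisor $\sum_{F\in\overline{\sL_M}}(\rk F)z_F$ equals $r\alpha+L$.

\begin{thm}\label{min}
A simple matroid $M$ of rank $r\geq2$ on $n$ elements satisfies
$$\shR(M)\geq r^{r-2}\big((n-r+1)(r-1)+1\big),$$
with equality if and only if $M\simeq U_{r-2,r-2}\oplus U_{2,n-r+2}$.
\end{thm}

The equality case rests on a lemma. Write $\nu(F):=|F|-\rk F$ and $m:=\nu(E)=n-r$, and call the flats of rank two \textbf{lines}.

\begin{lem}\label{lines}
For $M$ simple of rank $r\geq3$, the number $q(M):=m^2-\sum_{\ell\text{ a line}}\nu(\ell)^2$ is nonnegative. If it is zero, then $\nu(\ell)=m$ for some line $\ell$.
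\end{lem}

\begin{proof}
We induct on $m$, the case $m=0$ being clear. If $m\geq1$, choose an element $i$ that is not a coloop. Let $s=\sum_{\ell\ni i}\nu(\ell)$, and let $p$ be the number of lines through $i$ with $\nu(\ell)\geq1$. Then
$$q(M)-q(M\setminus i)=(2m-1)-(2s-p)=2(m-s)+p-1.$$
The lines through $i$ partition $E\setminus i$, and there are at least $r-1$ of them. Hence $s\le(n-1)-(r-1)=m$. If $s<m$, the difference above is positive. If $s=m$, then $p\geq1$, so the difference is nonnegative. It is then zero only if $p=1$, in which case some line has $\nu(\ell)=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{min}]
Since $\sum_F|F|z_F=0$, we have $L=m\alpha-\sum_{F\in\overline{\sL_M}}\nu(F)z_F$, and $\nu$ vanishes on atoms. Let $F\subseteq F'$ be proper flats of rank at least two. By Theorem \ref{main}, $\deg(z_F\alpha^{d-1})=0$. Likewise $\deg(z_Fz_{F'}\alpha^{d-2})$ is $-1$ if $F=F'$ is a line, and is $0$ otherwise. Therefore $\deg(L\alpha^{d-1})=m$, and $\deg(L^2\alpha^{d-2})=q(M)$ if $d\geq2$. It follows that
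$$\shR(M)=r^d+d\,r^{d-1}m+\sum_{j\geq2}\binom dj r^{d-j}\deg(L^j\alpha^{d-j}).$$
The first two terms add up to the claimed bound, and the others are nonnegative.

For $r=2$ the only simple matroid is $U_{2,n}$, and equality holds. For $r\geq3$, equality forces $q(M)=0$, so by Lemma \ref{lines} some line $\ell$ has $\nu(\ell)=m$. Then $\rk\ell+|E\setminus\ell|=r$, so every element outside $\ell$ is a coloop and $M\simeq U_{r-2,r-2}\oplus U_{2,m+2}$. Conversely, for this matroid $L=m\,h_\ell$, and the terms with $j\geq2$ vanish by Proposition \ref{dhr}.
\end{proof}

\section{Examples}

We compare Theorem \ref{main} with geometric computations in three cases.

\begin{eg}
The matroid $M(K_6)$ with its minimal building set gives $\overline{\mathcal M}_{0,7}$. Consider $x_{12}^2x_{34}^2$, where $12$ and $34$ are edges. Here $e=(1,1)$, and $[E_-,E]$ is the lattice of partitions of $\{a,b,5,6\}$, with $a=12$ and $b=34$. The poset $Q_E(e)$ has five elements of rank one, which merge the pairs $ab,a5,a6,b5,b6$. It has five elements of rank two, namely
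$$ab5|6,\quad ab6|5,\quad ab|56,\quad a5|b6,\quad a6|b5,$$
and these lie above $3,3,1,2,2$ of the former. So $\deg(x_{12}^2x_{34}^2)=1-10+11=2$. This agrees with $\int_{\overline{\mathcal M}_{0,5}}\psi_1\psi_2=2$.
\end{eg}

\begin{eg}
Take the reflection arrangement of type $D_4$ with its minimal building set, and let $C$ be an atom. For $x_C^3$ we have $e_C=2$. The poset $Q_E(e)$ consists of the four flats of type $A_2$ and the six flats of type $A_3$ that contain $C$. Each of the six contains two of the four, so $\deg x_C^3=1-10+12=3$. Geometrically, the divisor of $C$ is $\PP^2$ blown up at the six nodes of four general lines. Its normal bundle is $-3H+E_1+\cdots+E_6$, whose square is $3$.
\end{eg}

\begin{eg}
The blow-up of $\PP^d$ along a linear subspace of codimension $c$ comes from a polymatroid with flats $\emptyset\subsetneq G\subsetneq E$ of ranks $0,c,d+1$. All the posets in Theorem \ref{main} are empty, and for $1\le j\le d$ we obtain
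$$\deg(x_G^j\alpha^{d-j})=(-1)^{c-1}\binom{j-1}{c-1}.$$
The Segre class of the normal bundle $\cO(1)^{\oplus c}$ gives the same value.
\end{eg}

\end{document}
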